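\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{fishburn}{Generalized Fishburn inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pos}{\operatorname{pos}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\E}{\mathbb E}
\newcommand{\inc}{\parallel}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title[An inclusion coupling of gap laws]{An inclusion coupling of gap laws and new cases of the cross-product conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x<y$ be elements of a finite poset, and let $F_k$ count the linear extensions in which $y$ comes $k$ places after $x$. We prove that the laws of the set of elements between $x$ and $y$, conditional on consecutive values of $k$, have a coupling supported on one-element inclusions. The case in which $x$ is a least element is Virtanen's coupling of prefix laws. We deduce a proof of the Kahn--Saks inequality without mixed volumes, and the sharp inequality
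\[
(a+h-1)F_{a+h-1}F_a\ \ge\ (a-1)F_{a-1}F_{a+h}+\tfrac h2F_aF_{a+h}.
\]
We then prove the cross-product conjecture of Brightwell, Felsner and Trotter in several new cases, including all posets when one of the two gaps equals one. For arbitrary posets and gaps we prove it up to the factor $0.503$; the best uniform factor known before was $1/2$. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conjecture}
Let $P$ be a poset on an $n$-element set $V$, and write $\pos(w)$ for the position of $w$ in a linear extension. If $N_k$ counts the linear extensions with $\pos(y)=k$, then
\[
(a+h-1)N_{a+h-1}N_a\ \ge\ (a-1)N_{a-1}N_{a+h}+hN_aN_{a+h}\qquad(a,h\ge1).\tag{T}
\]
This was conjectured by Chan and Pak \cite[Conjecture 10.4]{Survey} and proved by Virtanen \cite{V}, who coupled the laws of the set preceding $y$ at consecutive positions of $y$.

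Inequality (T) arose as a consequence of an older problem \cite[Theorem 10.5]{Survey}. For $x<y<z$ and $k,\ell\ge1$, let $F(k,\ell)$ count the linear extensions with $\pos(y)-\pos(x)=k$ and $\pos(z)-\pos(y)=\ell$. Put $F(k,\ell)=0$ if $k\le0$ or $\ell\le0$.

\begin{conjecture}[Brightwell--Felsner--Trotter \cite{BFT}]\label{conj}
For all $k,\ell\ge1$,
\[
F(k+1,\ell)F(k,\ell+1)\ \ge\ F(k,\ell)F(k+1,\ell+1).\tag{CPC}
\]
\end{conjecture}

Assuming $x<y<z$ loses nothing, because these relations hold in every extension being counted.

\subsection{Main results}
Fix $x<y$. The \emph{gap} of a linear extension is $\pos(y)-\pos(x)$. Its \emph{state} is the triple $(A,B,C)$ of the sets of elements before $x$, between $x$ and $y$, and after $y$. Let $F_k$ count the extensions with gap $k$, and call $k$ \emph{feasible} if $F_k>0$. For feasible $k$, let $\mu_k$ be the law of the state of a uniform extension with gap $k$, and let $\E_k$ denote expectation under $\mu_k$. Among the extensions with gap $k$, let $L_k(u)$ count those in which $u$ immediately precedes $y$, and $U_k(v)$ those in which $v$ immediately follows $y$.

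\begin{theorem}\label{thm:main}
Let $x<y$ be elements of a finite poset.
\begin{enumerate}
\item \textup{(Gap inclusion coupling.)} If $k$ and $k+1$ are feasible, then $\mu_k$ and $\mu_{k+1}$ have a coupling in which the second state is obtained from the first by moving one element of $A\cup C$ into $B$.
\item \textup{(Cover frequencies.)} On the feasible gaps, $L_{k+1}(u)/F_k$ is nonincreasing for every lower cover $u\ne x$ of $y$, and $U_k(v)/F_k$ is nondecreasing for every upper cover $v$ of $y$.
\item \textup{(Defect bound.)} If $k$ and $k+1$ are feasible and $\theta_k=\E_k|A|-\E_{k+1}|A|$, then
\[
kF_k^2-(k-1)F_{k-1}F_{k+1}\ \ge\ \max(\theta_k,1-\theta_k)\,F_kF_{k+1}.
\]
\item \textup{(Inequality (T) for gaps.)} For all $a,h\ge1$,
\[
(a+h-1)F_{a+h-1}F_a\ \ge\ (a-1)F_{a-1}F_{a+h}+\tfrac h2F_aF_{a+h}.
\]
The coefficient $h/2$ is optimal for every $a$ and $h$. It can be replaced by $h$ if $x$ or $y$ is comparable with all other elements.
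\end{enumerate}
\end{theorem}

If $x$ is a newly adjoined least element, then $F_k=N_k$, part (1) is the coupling of \cite{V}, and part (4) is (T).

\begin{theorem}\label{thm:cpc}
Let $x<y<z$ be elements of a finite poset, and let $k,\ell\ge1$.
\begin{enumerate}
\item \textup{(Generating functions.)} Put $\Phi_k(t)=\sum_{j\ge1}F(k,j)\,t^{j-1}/(j-1)!$. Then
\[
\Phi_{k+1}(s)\Phi_k(t)\ \ge\ \Phi_k(s)\Phi_{k+1}(t)\qquad(0<s<t).
\]
\item \textup{(Boundary gaps.)} Inequality \textup{(CPC)} holds if any one of
\[
F(k+2,\ell),\quad F(k,\ell+2),\quad F(k+1,\ell-1),\quad F(k-1,\ell+1)
\]
vanishes. In particular, it holds if $k=1$ or $\ell=1$.
\item \textup{(Special elements.)} Inequality \textup{(CPC)} holds if $x$ or $z$ is comparable with all other elements, or if the elements incomparable with $y$ form a chain.
\item \textup{(A uniform constant.)} In all cases,
\[
F(k+1,\ell)F(k,\ell+1)\ \ge\ 0.503\,F(k,\ell)F(k+1,\ell+1).
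\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:cpc} falls short of Conjecture~\ref{conj}, which we neither prove nor disprove in general.

\subsection{Consequences}
\emph{The Kahn--Saks inequality.} Adjoining a greatest element does not change $F_k$, so suppose that $y$ is not maximal. Swapping $y$ with an incomparable successor gives
\[
\frac{F_{k+1}}{F_k}=1+\sum_{u\lessdot y,\ u\ne x}\frac{L_{k+1}(u)}{F_k}-\sum_{y\lessdot v}\frac{U_k(v)}{F_k}.
\]
By Theorem~\ref{thm:main}(2), each term on the right, taken with its sign, is nonincreasing in $k$. Hence $F_k^2\ge F_{k-1}F_{k+1}$, which is the inequality of Kahn and Saks \cite{KS}. Their proof uses the Alexandrov--Fenchel inequality, and van Handel, Yan and Zeng \cite{HYZ} remarked that no other method appeared to recover it. The only external inequality in our proof of Theorem~\ref{thm:main} is the generalized Fishburn inequality of Section~\ref{sec:prelim}.

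\emph{A quantitative form.} Part (4) with $h=1$ can be written as
\[
(k-1)(F_k^2-F_{k-1}F_{k+1})\ \ge\ \tfrac12F_k(F_{k+1}-2F_k).
\]
It is shown in \cite{HYZ} that equality in the Kahn--Saks inequality forces the ratio $F_{k+1}/F_k$ to be $1$ or $2$. The display bounds the defect from below whenever this ratio exceeds $2$.

\subsection{Relation to previous work}
\emph{The conjecture.} Brightwell, Felsner and Trotter \cite{BFT} proved (CPC) for $k=\ell=1$. Chan, Pak and Panova proved it for posets of width two \cite{CPP22}, and when $F(k+2,\ell)$ and $F(k,\ell+2)$ both vanish \cite{CPP25}. Theorem~\ref{thm:cpc} contains all three cases. In the other cases, \cite{CPP25} proves (CPC) up to a factor $\frac12+\varepsilon$, with $\varepsilon$ of order $1/n$ for fixed $k,\ell$; it also gives bounds independent of $n$ for thin and flat posets. An analogue for order-preserving maps is proved in \cite{CP23}. The conjecture is described as open in the recent paper \cite{ACPP}.

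\emph{The method.} The exchange chain and its inclusion-preserving coupling are due to Virtanen \cite{V}. Section~\ref{sec:exchange} restates that argument for general endpoint laws, and we use it to compare two different posets. The gap laws are then coupled by induction rather than by a Markov chain. The way the conditioning event is chosen in that induction comes from Feder and Mihail's work on balanced matroids \cite{FM}.

\subsection{Organization}
Sections~\ref{sec:prelim}--\ref{sec:exchange} collect the basic tools. Section~\ref{sec:delete} studies the effect of deleting a maximal element on the rank counts of a single element. Section~\ref{sec:gap} constructs the gap coupling. Sections~\ref{sec:main} and~\ref{sec:cpc} complete the proofs of the two theorems.

\section{Notation and Fishburn's inequality}\label{sec:prelim}

Subsets carry the induced order. We write $e(S)$ for the number of linear extensions of $S$, with $e(\varnothing)=1$, and put $\tilde e(S)=e(S)/|S|!$. The symbols $u\inc v$ and $u\lessdot v$ denote incomparability and covering. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. For an element $c$, put
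\[
D_c=\{v:v<c\},\quad R_c=\{v:v\inc c\},\quad \dn c=\{v:v\le c\},\quad \up c=\{v:v\ge c\}.
\]

A \emph{feasible prefix} of $c$ is an order ideal $I$ with $D_c\subseteq I\subseteq D_c\cup R_c$. Its \emph{suffix} is $S_I=V\setminus(I+c)$. Exactly $e(I)e(S_I)$ linear extensions have $I$ as the set preceding $c$. If $I$ and $I+d$ are feasible prefixes and $d\notin I$, then $d$ lies in $R_c$, is maximal in $I+d$, and is minimal in $S_I$.

For a poset $Q$ containing $x$, let $N_Q(a)$ count the linear extensions of $Q$ with exactly $a$ elements before $x$. Then
\begin{equation}\label{eq:supp}
N_Q(a)>0\iff |D_x|\le a\le|Q\setminus\up x|.
\end{equation}

The following result of Chan and Pak extends an inequality of Fishburn \cite{Fish}. It is a consequence of the four functions theorem.

\begin{fishburn}[{\cite[Theorem 3.4]{CP23}}]
For order ideals $I_1\subseteq J_1$ and $I_2\subseteq J_2$ of a finite poset,
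\[
\tilde e(J_1\setminus I_1)\,\tilde e(J_2\setminus I_2)\ \le\
\tilde e\bigl((J_1\cup J_2)\setminus(I_1\cup I_2)\bigr)\,
\tilde e\bigl((J_1\cap J_2)\setminus(I_1\cap I_2)\bigr).
\]
\end{fishburn}

\section{Endpoint probabilities}\label{sec:endpoint}

Let $\last_T$ and $\first_T$ be the laws of the last and first elements of a uniform linear extension of $T$, extended by zero outside $T$. Thus $\last_T(v)=e(T-v)/e(T)$ when $v$ is maximal in $T$.

\begin{lemma}\label{lem:end}
\leavevmode
\begin{enumerate}
\item If $u$ is maximal in $T$ and $v\in T-u$, then $|T|\last_T(v)\le(|T|-1)\last_{T-u}(v)$.
\item If $d$ is minimal in $T$ and $v\in T-d$, then $|T|\last_T(v)\ge(|T|-1)\last_{T-d}(v)$.
\item Let $T=T'-d+u$, where $d$ is minimal in $T'$ and $u\notin T'$ is maximal in $T$. Then for $v\in T'-d$,
\[
\last_T(v)\le\last_{T'}(v),\qquad\first_T(v)\ge\first_{T'}(v).
\]
\end{enumerate}
The order duals of \textup{(1)} and \textup{(2)} also hold.
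\end{lemma}

\begin{proof}
In (1) and (2) we may assume that $v$ is maximal in $T$, since otherwise the smaller side vanishes. For (1), apply the generalized Fishburn inequality to $\varnothing\subseteq T-u$ and $\varnothing\subseteq T-v$. For (2), apply it to $\varnothing\subseteq T$ and $\{d\}\subseteq T-v$. In (3), the sets $T$ and $T'$ have equal size and $T-u=T'-d$. So the first inequality follows from (1) and (2), and the second is its dual.
\end{proof}

\section{Exchange chains and their coupling}\label{sec:exchange}

Fix a poset and an element $c$. Let $\mu$ be a probability measure on the feasible prefixes of $c$ of one size. For each $I$ in its support, let $\lambda_I$ be a probability vector on the maximal elements of $I$, and $\beta_I$ one on the minimal elements of $S_I$. An \emph{exchange step} from $I$ draws $a\sim\lambda_I$ and $b\sim\beta_I$ independently and \emph{attempts} $(a,b)$. This means that it moves to $I-a+b$ if $a,b\in R_c$ and $a\inc b$, and stays at $I$ otherwise.

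\begin{definition}
The triple $(\mu,\lambda,\beta)$ is an \emph{exchange system} if exchange steps define an irreducible Markov chain on the support of $\mu$, reversible with respect to $\mu$.
\end{definition}

The \emph{standard system} of a given size, with nonempty prefixes and suffixes, has $\mu(I)\propto e(I)e(S_I)$, $\lambda_I=\last_I$ and $\beta_I=\first_{S_I}$. It is an exchange system \cite[Proposition 4.1]{V}. Indeed, the probability flow between $I$ and $I-a+b$ is proportional to $e(I-a)e(S_I-b)$ in both directions. Also, given $K\ne I$, we move closer to $K$ by exchanging a maximal element of $I\setminus K$ with a minimal element of $K\setminus I$.

\begin{lemma}\label{lem:couple}
Let $(\mu,\lambda,\beta)$ and $(\mu',\lambda',\beta')$ be exchange systems with prefix sizes $p$ and $p+1$. Call $(I,J)$ \emph{nested} if $\mu(I)\mu'(J)>0$ and $I\subset J$. Suppose that a nested pair exists, and that every nested pair satisfies
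\[
\lambda'_J(w)\le\lambda_I(w)\quad(w\in I),\qquad
\beta'_J(w)\ge\beta_I(w)\quad(w\in S_J).
\]
Then $\mu$ and $\mu'$ have a coupling supported on nested pairs.
\end{lemma}

\begin{proof}
We define a transition from a nested pair $(I,J)$ with $J=I+d$. For $w\in I$, let $(a,a')$ equal $(w,w)$ with probability $\lambda'_J(w)$, and $(w,d)$ with probability $\lambda_I(w)-\lambda'_J(w)$. Independently, for $w\in S_J$, let $(b,b')$ equal $(w,w)$ with probability $\beta_I(w)$, and $(d,w)$ with probability $\beta'_J(w)-\beta_I(w)$. Then $a,a',b,b'$ have laws $\lambda_I,\lambda'_J,\beta_I,\beta'_J$.

Toss a fair coin. The set $I$ attempts $(a,b)$ on heads. The set $J$ attempts $(a',b')$ on heads, except when $a'=b=d$, in which case it does so on tails. Each coordinate therefore follows the lazy version of its own exchange chain. We check that inclusion is preserved.
\begin{itemize}
\item If $a'=a$ and $b'=b$, both sets make the same exchange or neither moves.
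\item If $a'=d$ and $b'=b$, then $b$ and $d$ are distinct minimal elements of $S_I$, so $b\inc d$. If $I$ moves, then $b\in R_c$, so $J$ moves too, to $I+b\supset I-a+b$. If $I$ stays, it lies in both $J$ and $I+b$.
\item If $a'=a$ and $b=d$, then $a$ and $d$ are distinct maximal elements of $J$, so $a\inc d$. If $J$ moves, then $a\in R_c$, so $I$ moves too, to $J-a\subset J-a+b'$. If $J$ stays, it contains both $I$ and $J-a$.
\item If $a'=b=d$, at most one set moves, and we have $I-a+d\subset J$ and $I\subset J-d+b'$.
\end{itemize}
This finite chain on nested pairs has a stationary law. Its marginals are stationary for the two lazy chains, so by irreducibility they are $\mu$ and $\mu'$.
\end{proof}

\section{Deleting a maximal element}\label{sec:delete}

\begin{proposition}\label{prop:del}
Let $x\in Q$, and let $u\ne x$ be maximal in $Q$. For every integer $a$,
\begin{equation}\label{eq:W1}
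N_{Q-u}(a-1)\,N_Q(a+1)\ \le\ N_{Q-u}(a)\,N_Q(a).
\end{equation}
If $v\notin\{u,x\}$ is also maximal, then
\begin{equation}\label{eq:W2}
N_{Q-u}(a-1)\,N_{Q-v}(a)\ \le\ N_Q(a)\,N_{Q-u-v}(a-1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{A coupling.} Suppose that $N_{Q-u}(a-1)N_Q(a)>0$. Let $I$ and $T'$ be the prefix and suffix of $x$ in a uniform extension counted by $N_{Q-u}(a-1)$. Define $J$ and $T$ in the same way for $N_Q(a)$, so that $|T|=|T'|$. If $J=I+d$, then either $d=u$ and $T=T'$, or $T=T'-d+u$ as in Lemma~\ref{lem:end}(3).

We claim that $I$ and $J$ can be coupled so that $I\subset J$. This is clear if $I$ or $T$ is empty. Otherwise, since $u$ is maximal, the standard system for $Q-u$ is also an exchange system for $Q$, whose vectors $\beta_I$ give no mass to $u$. A nested pair is obtained by adding to $I$ a minimal element of $R_x\setminus I$. Lemma~\ref{lem:end}(1),(3) supplies the inequalities needed in Lemma~\ref{lem:couple}, and the claim follows.

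\emph{Proof of \eqref{eq:W2}.} Assume that the left side is positive. Then $N_Q(a)\ge N_{Q-v}(a)>0$. Under the coupling, $v\in T$ implies $v\in T'$, so $\last_T(v)\le\last_{T'}(v)$ by Lemma~\ref{lem:end}(3). The expectations of the two sides are $N_{Q-v}(a)/N_Q(a)$ and $N_{Q-u-v}(a-1)/N_{Q-u}(a-1)$.

\emph{Proof of \eqref{eq:W1}.} Assume that the left side is positive. By \eqref{eq:supp}, all four counts are then positive. For a uniform extension of $Q$ with $j$ elements before $x$, put
\[
\gamma_j=\E\sum_{w<x}\last_J(w),\qquad \delta_j=\E\sum_{w>x}\first_T(w),
\]
where $J$ and $T$ are the prefix and suffix. These are the probabilities that the immediate predecessor and the immediate successor of $x$ are comparable with $x$. Swapping $x$ with an incomparable successor gives
\[
N_Q(a)(1-\delta_a)=N_Q(a+1)(1-\gamma_{a+1})>0.
\]
Define $\gamma'_j$ and $\delta'_j$ in the same way for $Q-u$. The couplings at sizes $a$ and $a+1$, together with Lemma~\ref{lem:end}, give $\delta_a\ge\delta'_{a-1}$ and $\gamma_{a+1}\le\gamma'_a$. Hence
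\[
\frac{N_Q(a+1)}{N_Q(a)}=\frac{1-\delta_a}{1-\gamma_{a+1}}\le\frac{1-\delta'_{a-1}}{1-\gamma'_a}=\frac{N_{Q-u}(a)}{N_{Q-u}(a-1)}.\qedhere
\]
\end{proof}

When $u$ is a newly adjoined greatest element, \eqref{eq:W1} is Stanley's log-concavity inequality \cite{Stanley}.

\section{The gap inclusion coupling}\label{sec:gap}

\subsection{States and contractions}
Fix $x<y$ in $P$. Given a state, we get another by moving into $B$ either a maximal element of $A$ that is not below $x$, or a minimal element of $C$ that is not above $y$. Some state has $B=\{w:x<w<y\}$, and such moves are possible until $B=V\setminus(\dn x\cup\up y)$. So the feasible gaps form the interval with endpoints
\begin{equation}\label{eq:range}
k_-(P)=1+|\{w:x<w<y\}|,\qquad k_+(P)=n+1-|\dn x|-|\up y|.
\end{equation}

Write $(A,B,C)\preceq(A',B',C')$ if $A'\subseteq A$ and $C'\subseteq C$. Call $P$ \emph{monotone} if $\E_k\varphi\le\E_{k+1}\varphi$ for every $\preceq$-increasing function $\varphi$ and all consecutive feasible gaps. By Strassen's theorem \cite{Strassen}, this is equivalent to the conclusion of Theorem~\ref{thm:main}(1). The property is unchanged if we pass to the order dual and interchange $x$ and $y$.

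Suppose that $u\notin\{x,y\}$ and that no element lies strictly between $u$ and $y$. Let $P/u$ be the poset on $V-u$ obtained by merging $u$ into $y$. It is generated by the relations of $P-u$, together with $w<y$ for $w<u$ and $y<w$ for $w>u$, where $w\ne y$. Let $F^u_k$ count its linear extensions with gap $k$. Replacing $y$ by $uy$ or by $yu$ shows that
\[
F^u_k=L_{k+1}(u)\ \text{ if }u\not>y,\qquad F^u_k=U_k(u)\ \text{ if }u\not<y.
\]
If $u\lessdot y$, every element between $x$ and $y$ in $P/u$ is also between them in $P$. Therefore
\begin{equation}\label{eq:kminus}
k_-(P/u)\le k_-(P)\qquad(u\lessdot y).
\end{equation}

\subsection{Two comparisons}

\begin{lemma}\label{lem:out}
If $y\lessdot u$ and $P$ is monotone, then $F^u_k/F_k$ is nondecreasing on the feasible gaps of $P$.
\end{lemma}

\begin{proof}
We have $F^u_k/F_k=\E_k\first_C(u)$. Under the coupling, $C$ either stays fixed or loses a minimal element other than $u$. Apply the dual of Lemma~\ref{lem:end}(1).
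\end{proof}

\begin{lemma}\label{lem:in}
If $u\lessdot y$, $u\ne x$, and both $P$ and $P/u$ are monotone, then $F^u_k/F_k$ is nonincreasing on the feasible gaps of $P$.
\end{lemma}

\begin{proof}
Let $k$ and $k+1$ be feasible in $P$. We may assume that $F^u_{k+1}>0$. Then $F^u_k>0$ by \eqref{eq:kminus}.

\emph{The case $R_x=\varnothing$.} Here $A=D_x$ in every state, so $u\in B$, and for $j=k,k+1$,
\[
\frac{F^u_j}{F_j}=\frac{F_{j+1}}{F_j}\,\E_{j+1}\last_B(u).
\]
The first factor is nonincreasing in $j$ by Stanley's inequality, because the position of $x$ is fixed. The second is nonincreasing by Lemma~\ref{lem:end}(1), because under the coupling $B$ gains a maximal element. From now on we assume that $R_x\ne\varnothing$.

\emph{A decreasing function.} For a state of $P$, put $I=A\cup B\cup\{x\}$ and $a=|A|$, so that its gap is $|I|-a$. Define
\[
\psi(I,a)=\begin{cases}N_{I-u}(a-1)/N_I(a)&\text{if $u$ is maximal in $I$},\\0&\text{otherwise.}\end{cases}
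\]
Under the coupling, $(I,a)$ becomes either $(I,a-1)$ or $(I+v,a)$. In the first case $\psi$ does not increase, by \eqref{eq:W1} with $Q=I$ and $a-1$ in place of $a$. In the second case the new value is zero unless $u$ is maximal in $I+v$, and then $\psi$ does not increase, by \eqref{eq:W2} with $Q=I+v$. Putting $W_j=F_j\,\E_j\psi$, we obtain
\begin{equation}\label{eq:WF}
W_{k+1}/F_{k+1}\le W_k/F_k.
\end{equation}

\emph{What $W_j$ counts.} The pair $(I,a)$ occurs in $N_I(a)e(S_I)$ extensions of $P$. The feasible prefixes of $y$ in $P/u$ are the sets $I-u$, where $I$ is a feasible prefix of $y$ in $P$ in which $u$ is maximal. The pair $(I-u,a-1)$ occurs in $N_{I-u}(a-1)e(S_I)$ extensions of $P/u$. So $W_j$ counts the extensions of $P/u$ with gap $j$ whose pair $(I-u,a-1)$ satisfies $N_I(a)>0$.

By \eqref{eq:supp}, this condition fails exactly when $u>x$ and $a-1=|(I-u)\setminus\up x|$. Equivalently, $u>x$ and the state in $P/u$ has $B\subseteq\up x$. If $u\not>x$, it follows that $W_j=F^u_j$, and \eqref{eq:WF} finishes the proof.

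\emph{The case $u>x$.} Now $W_j/F^u_j$ is the probability, in $P/u$, of the increasing event $B\not\subseteq\up x$. Hence
\begin{equation}\label{eq:WFu}
W_k/F^u_k\le W_{k+1}/F^u_{k+1}.
\end{equation}
We claim that $W_k>0$. Suppose not, and let $w$ be a minimal element of $R_x$. All predecessors of $w$ lie in $D_x$. Since $u>x$, it is still true in $P/u$ that $w\inc x$ and that all predecessors of $w$ lie in $D_x$. Take a state of $P/u$ with gap $k$. It has $B\subseteq\up x$, so $w\in A\cup C$. If $w\in A$, move a maximal element of $A\setminus D_x$ into $B$. If $w\in C$, move $w$ itself into $B$. Either move gives a state with gap $k+1$ and $B\not\subseteq\up x$. Thus $W_{k+1}>0$, which contradicts \eqref{eq:WF}.

Combining \eqref{eq:WFu} and \eqref{eq:WF} now gives
\[
F^u_{k+1}/F^u_k\le W_{k+1}/W_k\le F_{k+1}/F_k.\qedhere
\]
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:mono}
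Every finite poset with marked elements $x<y$ is monotone.
\end{theorem}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on the number of incomparable pairs. Let $k$ and $k+1$ be feasible. Call the events
\[
\{u\notin C\}\quad(u\in R_y),\qquad\{u\notin A\}\quad(u\in R_x)
\]
\emph{basic}. We have $s\preceq s'$ exactly when every basic event containing $s$ also contains $s'$. The number of basic events containing a state is its gap plus a constant.

\emph{Basic events.} We first show that
\begin{equation}\label{eq:basic}
\mu_k(E)\le\mu_{k+1}(E)\qquad\text{for every basic event }E.
\end{equation}
By duality we may take $E=\{u\notin C\}$ with $u\in R_y$. Let $P^-$ and $P^+$ be obtained by adding the relations $u<y$ and $y<u$, respectively, and let $f_j$ and $g_j$ be their gap counts. We must prove that $f_kg_{k+1}\le f_{k+1}g_k$, so assume that $f_kg_{k+1}>0$.

The added relation is a covering relation in each poset, and $P^-/u=P/u=P^+/u$. From \eqref{eq:range} and \eqref{eq:kminus},
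\[
k_-(P^+)=k_-(P),\quad k_+(P^-)=k_+(P),\quad k_-(P/u)\le k_-(P^-),\quad k_+(P/u)=k_+(P^+).
\]
So $k$ and $k+1$ are feasible in each of $P^-$, $P^+$ and $P/u$. These three posets are monotone by induction. Lemmas~\ref{lem:out} and~\ref{lem:in} give
\[
\frac{g_{k+1}}{g_k}\le\frac{F^u_{k+1}}{F^u_k}\le\frac{f_{k+1}}{f_k},
\]
which proves \eqref{eq:basic}.

\emph{Increasing functions.} Let $\varphi$ be increasing. If $\mu_k$ is concentrated on one state $s$, then \eqref{eq:basic} shows that every state with gap $k+1$ is $\succeq s$, and we are done.

Otherwise some basic event has $\mu_k$-probability strictly between $0$ and $1$. The sum of the indicators of all basic events is constant under $\mu_k$, so their covariances with $\varphi$ sum to zero. We can therefore choose a basic event $E$ with
\[
0<\mu_k(E)<1,\qquad \E_k[\varphi\mid E]\ge\E_k[\varphi\mid E^c].
\]
Conditioning on $E$ or on $E^c$ amounts to adding one relation to $P$. By the induction hypothesis, and then by \eqref{eq:basic},
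\begin{align*}
\E_{k+1}\varphi&\ge\mu_{k+1}(E)\,\E_k[\varphi\mid E]+\mu_{k+1}(E^c)\,\E_k[\varphi\mid E^c]\\
&\ge\mu_k(E)\,\E_k[\varphi\mid E]+\mu_k(E^c)\,\E_k[\varphi\mid E^c]=\E_k\varphi.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Part (1) is Theorem~\ref{thm:mono}, and part (2) then follows from Lemmas~\ref{lem:out} and~\ref{lem:in}.

\subsection{The defect bound}
Form $P'$ by adjoining a new minimal element $d$ whose only upper cover is $y$. Then $P'/d=P$. An extension of $P'$ with gap $k$ arises either by inserting $d$ before $x$ in an extension of $P$ with gap $k$, or by inserting $d$ between $x$ and $y$ in one with gap $k-1$. For $k$ feasible in $P$, the gap counts $F'_k$ of $P'$ therefore satisfy
\[
\frac{F'_k}{F_k}=1+\E_k|A|+\tau_k,\qquad\text{where }\tau_k=\frac{(k-1)F_{k-1}}{F_k}.
\]
By Lemma~\ref{lem:in} this ratio is nondecreasing, so $\tau_{k+1}-\tau_k\ge\theta_k$. The dual argument gives $\tau_{k+1}-\tau_k\ge\E_k|C|-\E_{k+1}|C|=1-\theta_k$. Multiplying by $F_kF_{k+1}$ proves part (3).

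\subsection{Telescoping and sharpness}
If $F_aF_{a+h}=0$, the right side of (4) vanishes, because the feasible gaps form an interval. Otherwise, sum the inequalities $\tau_{k+1}-\tau_k\ge\frac12$ over $a\le k<a+h$, and multiply by $F_aF_{a+h}$. If $x$ or $y$ is comparable with all other elements, then $\theta_k$ is $0$ or $1$, and each difference is at least $1$.

For sharpness we use a doubling progression of the kind classified in \cite{HYZ}. Take the poset generated by $x<y$, $u_1<\dots<u_m<y$ and $x<v_1<\dots<v_m$. For $1\le k\le m+1$ it has $F_k=\sum_i\binom{k-1}{i}=2^{k-1}$. So (4) is an equality whenever $a+h\le m+1$.\qed

\section{Proof of Theorem~\ref{thm:cpc}}\label{sec:cpc}

Passing to the order dual interchanges $x$ with $z$ and $k$ with $\ell$. We use three facts from \cite[\S\S2--4]{CPP25}.
\begin{itemize}
\item[(a)] We have $F(k,\ell)>0$ exactly when each of $k$, $\ell$ and $k+\ell$ lies in a certain interval determined by $P,x,y,z$.
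\item[(b)] The array $F$ is log-concave in each variable.
\item[(c)] Writing $F_{ij}=F(k+i,\ell+j)$, we have
\[
(F_{10}F_{01}-F_{00}F_{11})^2\le(F_{10}^2-F_{00}F_{20})(F_{01}^2-F_{00}F_{02}).
\]
\end{itemize}
Facts (b) and (c) come from mixed volumes and are needed only for part (4). In parts (2)--(4) we may assume that $F_{00}F_{11}>0$, and then $F_{10}F_{01}>0$ by (a).

\subsection{Generating functions}
Enlarge $P$ by five new chains, with no other relations except those forced by transitivity. Put a chain of $N'$ elements below all of $P$ and another above all of $P$. Put a chain of $N$ elements below $x$ and another above $z$. Finally, put a chain of $M$ elements between $y$ and $z$. Let $Z_k(M)$ count the extensions of the enlarged poset with $\pos(y)-\pos(x)=k$.

Consider an extension of $P$ counted by $F(k,j)$, with $a$ elements before $x$ and $c$ elements after $z$. It contributes
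\[
\binom{a+N'+N}{N}\binom{c+N'+N}{N}\binom{j-1+M}{M}
\]
to $Z_k(M)$. The least element of the last chain covers $y$, and merging it into $y$ lowers $M$ by one. Repeated use of Lemma~\ref{lem:out} gives
\begin{equation}\label{eq:Z}
Z_{k+1}(M)Z_k(M')\ge Z_k(M)Z_{k+1}(M')\qquad(M\le M').
\end{equation}

Let $N,N'\to\infty$ with $N'/(N+N')\to q\in(0,1)$. Then $\binom{a+N'+N}{N}/\binom{N'+N}{N}\to q^{-a}$. Since $a+c=n-1-k-j$, inequality \eqref{eq:Z} remains true with $Z_k(M)$ replaced by
\[
\sum_{j\ge1}F(k,j)\,q^{j-1}\binom{j-1+M}{M}.
\]
Now take $M=\lfloor s/q\rfloor$ and $M'=\lfloor t/q\rfloor$, and let $q\to0$. This proves part (1).

\subsection{Boundary gaps}
By part (1), the positive function $\Phi_{k+1}/\Phi_k$ is nonincreasing on $(0,\infty)$.

Suppose that $F(k,\ell+2)=0$. By (a), $\Phi_k$ has degree $\ell$. The ratio is bounded as $t\to\infty$ and $F_{11}>0$, so $\Phi_{k+1}$ also has degree $\ell$. Thus
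\[
\frac{\Phi_{k+1}(t)}{\Phi_k(t)}=\frac{F_{11}}{F_{01}}\left(1+\frac{\ell}{t}\Bigl(\frac{F_{10}}{F_{11}}-\frac{F_{00}}{F_{01}}\Bigr)+O(t^{-2})\right)\qquad(t\to\infty).
\]
Monotonicity forces the coefficient of $1/t$ to be nonnegative, which is (CPC).

Suppose instead that $F(k+1,\ell-1)=0$. By (a), $\Phi_{k+1}$ vanishes to order exactly $\ell-1$ at zero. The ratio is bounded away from zero as $t\to0$ and $F_{00}>0$, so the same is true of $\Phi_k$. Thus
\[
\frac{\Phi_{k+1}(t)}{\Phi_k(t)}=\frac{F_{10}}{F_{00}}\left(1+\frac{t}{\ell}\Bigl(\frac{F_{11}}{F_{10}}-\frac{F_{01}}{F_{00}}\Bigr)+O(t^{2})\right)\qquad(t\to0),
\]
and monotonicity again gives (CPC). The other two cases of part (2) are dual to these.

\subsection{Special elements}
For a feasible prefix $I$ of $y$, put $G_j(I)=N_I(|I|-j)$ and $r(I)=|I\cap\up x|$. By \eqref{eq:supp}, $G_j(I)>0$ exactly when $r(I)\le j\le|I|-|D_x|$. For feasible prefixes $I\subset J$, we claim that
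\begin{equation}\label{eq:G}
G_{k+1}(I)G_k(J)\le G_k(I)G_{k+1}(J).
\end{equation}
If $|J\setminus I|=1$, this is \eqref{eq:W1}. In general, if the left side is positive, then $G_k$ and $G_{k+1}$ are positive on every ideal between $I$ and $J$, and we multiply the one-step inequalities.

\emph{The case in which $R_y$ is a chain.} Let $H_\ell(I)$ count the linear extensions of $S_I$ with $z$ in position $\ell$. Then $F(k,\ell)=\sum_IG_k(I)H_\ell(I)$. The feasible prefixes are totally ordered by inclusion, so the Cauchy--Binet formula expresses $F_{10}F_{01}-F_{00}F_{11}$ as
\[
\sum_{I\subset J}\bigl(G_k(I)G_{k+1}(J)-G_{k+1}(I)G_k(J)\bigr)\bigl(H_{\ell+1}(I)H_\ell(J)-H_\ell(I)H_{\ell+1}(J)\bigr).
\]
Each factor is nonnegative, by \eqref{eq:G} and its dual.

\emph{The case $R_z=\varnothing$.} The position of $z$ is now fixed. With $m=n-\ell-1-|\up z|$,
\[
F(j,\ell+1)=\sum_{|I|=m}G_j(I)e(S_I),\qquad F(j,\ell)=\sum_{|I|=m+1}G_j(I)e(S_I).
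\]
By part (2) we may assume that $F(k-1,\ell+1)>0$, so that $k>r(D_y)\ge1$. Also $F_{11}>0$ gives $k+1\le m-|D_x|$. For $j\in\{k,k+1\}$ and $p\in\{m,m+1\}$, let $\nu_{j,p}$ be the law proportional to $G_j(I)e(S_I)$ on the feasible prefixes of size $p$. Its support is defined by $r(I)\le j$.

Put $\beta_I=\first_{S_I}$, and put $\lambda_I(a)=G_{j-1}(I-a)/G_j(I)$ for maximal $a\ne x$ in $I$. Thus $\lambda_I$ is the law of the last element of a uniform extension counted by $G_j(I)$. The probability flow between $I$ and $I-a+b$ is proportional to $G_{j-1}(I-a)e(S_I-b)$ in both directions, and is positive exactly when $r(I-a)<j$. So the exchange chain preserves the support of $\nu_{j,p}$ and is reversible.

To prove irreducibility, take $I\ne K$ in the support. Choose $b$ minimal in $K\setminus I$, and choose $a$ maximal in $I\setminus K$, with $a\in\up x$ if possible. If $r(I-a)<j$, one exchange leads to $I-a+b$. Otherwise $r(I)=j$ and $I\cap\up x\subseteq K$, so $I\cap\up x=K\cap\up x$ and $a,b\notin\up x$. Since $j>r(D_y)$, we can choose $c$ maximal in $I\cap\up x\cap R_y$. Then $c$ is maximal in $I$ and incomparable with both $a$ and $b$. The two exchanges
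\[
I\ \longrightarrow\ I-c+b\ \longrightarrow\ I-a+b
\]
have positive probability. In either case we reach a set closer to $K$. So we have an exchange system.

For a nested pair $(I,I+d)$, inequality \eqref{eq:W2} with $Q=I+d$, $u=d$ and $v=a$ gives $\lambda_{I+d}(a)\le\lambda_I(a)$ whenever the left side is positive. The dual of Lemma~\ref{lem:end}(1) gives the required inequality for $\beta$. A nested pair exists, since we may delete a maximal element of $J\cap R_y$ from any $J$ in the support of $\nu_{j,m+1}$. By Lemma~\ref{lem:couple}, the laws $\nu_{j,m}$ and $\nu_{j,m+1}$ have an inclusion coupling.

Finally, put
\[
Y_p=\sum_{|I|=p,\ r(I)\le k}G_{k+1}(I)e(S_I)>0.
\]
The function $G_{k+1}/G_k$ is increasing by \eqref{eq:G}, so the coupling for $j=k$ gives $Y_m/F_{01}\le Y_{m+1}/F_{00}$. The event $r(I)\le k$ is decreasing, so the coupling for $j=k+1$ gives $Y_{m+1}/F_{10}\le Y_m/F_{11}$. Together these yield (CPC). The case $R_x=\varnothing$ is dual, and part (3) is proved.

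\subsection{The uniform constant}
Put
\[
\rho=\frac{F_{00}F_{11}}{F_{10}F_{01}},\qquad
\varepsilon_1=\frac{F_{00}F_{20}}{F_{10}^2},\qquad
\varepsilon_2=\frac{F_{00}F_{02}}{F_{01}^2}.
\]
By (b) and duality we may assume that $\varepsilon_2\le\varepsilon_1\le1$. Then (c) gives $\rho\le2-\varepsilon_2$. Suppose that $\rho>1.985$, so that $\varepsilon_2<0.015$.

For $t>0$, let $p$ and $q$ be the probability distributions on the integers $j\ge1-\ell$ with
\[
p_j\propto\frac{F(k,\ell+j)\,t^j}{(\ell+j-1)!},\qquad q_j\propto\frac{F(k+1,\ell+j)\,t^j}{(\ell+j-1)!}.
\]
Both are log-concave with interval support. Differentiating $\log(\Phi_{k+1}/\Phi_k)$ and using part (1) shows that the mean of $q$ is at most the mean of $p$. Choose $t$ so that $p_1=3p_0$. Then
\[
p_2/p_1\le3\varepsilon_2<0.045,\qquad q_1/q_0=3\rho>5.955.
\]

Conditioning $p$ on $j\ge0$ cannot lower its mean. By log-concavity, the conditioned law is dominated in likelihood ratio by the law proportional to $(1,3,3\eta,3\eta^2,\dots)$, where $\eta=0.045$. So the mean of $p$ is at most
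\[
\frac{3}{(1-\eta)(4-\eta)}<0.795.
\]
Conditioning $q$ on $j\le1$ cannot raise its mean. Under this conditioning, $1-j$ is dominated in likelihood ratio by the geometric law on $\{0,1,\dots\}$ with ratio $1/5.955$. So the mean of $q$ is at least $1-1/4.955>0.798$, a contradiction.

Hence $\rho\le1.985<1/0.503$, which proves part (4).\qed

\begin{thebibliography}{99}

\bibitem{ACPP} M. Aires, S. H. Chan, I. Pak and G. Panova, \emph{Breaking the infinite barrier in the $\frac13$--$\frac23$ conjecture}, arXiv:2609.30888 (2026).

\bibitem{BFT} G. Brightwell, S. Felsner and W. T. Trotter, \emph{Balancing pairs and the cross product conjecture}, Order \textbf{12} (1995), 327--349.

\bibitem{CP23} S. H. Chan and I. Pak, \emph{Multivariate correlation inequalities for $P$-partitions}, Pacific J. Math. (2023); arXiv:2212.11954.

\bibitem{Survey} S. H. Chan and I. Pak, \emph{Linear extensions of finite posets}, EMS Surv. Math. Sci. (2025); arXiv:2311.02743.

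\bibitem{CPP22} S. H. Chan, I. Pak and G. Panova, \emph{The cross-product conjecture for width two posets}, Trans. Amer. Math. Soc. (2022); arXiv:2104.09009.

\bibitem{CPP25} S. H. Chan, I. Pak and G. Panova, \emph{On the cross-product conjecture for the number of linear extensions}, Canad. J. Math. (2025); arXiv:2306.09240.

\bibitem{FM} T. Feder and M. Mihail, \emph{Balanced matroids}, Proc. 24th ACM Symposium on Theory of Computing (1992), 26--38.

\bibitem{Fish} P. C. Fishburn, \emph{A correlational inequality for linear extensions of a poset}, Order \textbf{1} (1984), 127--137.

\bibitem{HYZ} R. van Handel, A. Yan and X. Zeng, \emph{The extremals of the Kahn--Saks inequality}, Adv. Math. (2024); arXiv:2309.13434.

\bibitem{KS} J. Kahn and M. Saks, \emph{Balancing poset extensions}, Order \textbf{1} (1984), 113--126.

\bibitem{Stanley} R. P. Stanley, \emph{Two combinatorial applications of the Aleksandrov--Fenchel inequalities}, J. Combin. Theory Ser. A \textbf{31} (1981), 56--65.

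\bibitem{Strassen} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{V} J. Virtanen, \emph{An inclusion coupling of prefix laws and the Chan--Pak rank inequality for all finite posets}, arXiv:2610.25227 (2026).

\end{thebibliography}

\end{document}
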